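# The Complexity of Universality for Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of language universality for vector addition systems with states (VASS) that accept by control state. The problem has been known to be decidable since the 1990s, and it is Ackermann-complete for one counter. We show that every further counter makes it strictly harder. In each dimension $d\ge1$ it is $\mathbf F_{\omega^d}$-complete, and it is hyper-Ackermann-complete when the dimension is part of the input. In particular, it cannot be solved in Ackermannian time even for two counters.

The lower bounds hold for a two-letter alphabet, updates in $\{-1,0,1\}$, and all states accepting. We thereby also settle the complexity of trace inclusion of a finite-state system in a Petri net, and of trace equivalence between the two.

## 1 Introduction

A $d$-dimensional vector addition system with states ($d$-VASS) is a nondeterministic finite automaton with $d$ counters. Transitions add integers to the counters, and they block if a counter would become negative. A word is accepted if some run on it ends in an accepting state. The case $d=1$ is known as one-counter nets (OCNs), and the general model is essentially that of labelled Petri nets.

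**The Universality Problem.** Language emptiness for VASS is decidable in exponential space [16], while language inclusion is undecidable already for OCNs [10]. Between them lies the following problem.

> **Input:** A VASS $\mathcal V$ over an alphabet $\Sigma$, with an initial configuration.
> **Question:** Is $L(\mathcal V)=\Sigma^*$?

It is the core of checking whether a net has all the behaviours of a finite-state specification. Jančar, Esparza and Moller [12] proved it decidable by a well-quasi-order argument. Hofman and Totzke [11] showed that it is Ackermann-complete for OCNs.

Later work looked for easier variants. Almagor, Boker, Hofman and Totzke [2] quantified existentially over the initial counter value, or over a bound on the counter, and found that both variants are undecidable. Czerwiński, Figueira and Hofman [6] obtained elementary bounds for unambiguous VASS.

For the original problem with two or more counters, the best lower bound we know of is the one inherited from OCNs. The problem has even been described as Ackermann-complete for arbitrary VASS, in the abstract of [6], although the upper bound in [11] concerns a single counter.

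**Our Results.** We locate the problem exactly, in every dimension, among the fast-growing complexity classes $\mathbf F_\alpha$ [17]. Here $\mathbf F_\omega$ is Ackermannian time and $\mathbf F_{\omega^\omega}$ is hyper-Ackermannian time.

**Theorem 1.** *For every $d\ge1$, universality of $d$-VASS is $\mathbf F_{\omega^d}$-complete. Universality of VASS of arbitrary dimension is $\mathbf F_{\omega^\omega}$-complete. The upper bounds hold for numbers encoded in binary. The lower bounds hold for a two-letter alphabet, effects in $\{-1,0,1\}^d$, initial counters zero, and all states accepting.*

The hierarchy is strict, so the Ackermannian upper bound fails for every $d\ge2$. (The results of [6] on unambiguous systems are unaffected.) Universality with two counters is thus strictly harder than reachability with arbitrarily many, which is Ackermann-complete [8, 14, 15]. Table 1 compares Theorem 1 with earlier bounds.

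| | $d=1$ | fixed $d\ge2$ | arbitrary $d$ |
|---|---|---|---|
| Unambiguous [6] | coNP-hard, in PSPACE | PSPACE-complete | EXPSPACE-complete |
| Nondeterministic [11, 12] | $\mathbf F_\omega$-complete | decidable, $\mathbf F_\omega$-hard | decidable, $\mathbf F_\omega$-hard |
| Nondeterministic, Theorem 1 | $\mathbf F_\omega$-complete | $\mathbf F_{\omega^d}$-complete | $\mathbf F_{\omega^\omega}$-complete |

*Table 1. Universality of $d$-VASS with numbers in binary. The first row allows silent transitions.*

The main contribution is the lower bound (Section 3). We regard the input word as a program that acts on the set of all reachable configurations. Subtracting a vector $u$ along all runs and then adding it back deletes the configurations that are not above $u$, and preserves the others. With this operation a VASS can maintain a stack of unbounded height whose entries are ordinals below $\omega^d$. Different entries are held by different runs, so $d$ counters suffice for the whole stack.

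Section 4 proves the matching upper bound. Section 5 extends the classification to silent transitions, to resets and transfers, and to the comparison of Petri nets with finite-state systems.

**Related work.** Hofman and Totzke [11] simulate each counter of a machine with incrementing errors by the largest value reachable in one state of an OCN. They forbid illegal moves by transitions to a universal state. We use both ideas, and call that state *heaven*, as in [2].

The outline of our reduction is also standard: compute a large budget with one-sided errors, simulate a Minsky machine within the budget, and then undo the first computation. It is due to Urquhart [19] and Schnoebelen [18]. Chambart and Schnoebelen [5] used it at the hyper-Ackermannian level, for lossy channel systems.

Bad sequences of finite subsets of $\mathbb N^d$ were studied by Abriola, Figueira and Senno [1]. Balasubramanian [3] gave tight bounds on their length. His lower bound, based on an idea that he credits to Abriola, Schmitz and Schnoebelen, represents an ordinal by the pairs (position, exponent) of its Cantor normal form. Our stacks use a variant of this representation. Long bad sequences do not by themselves make a decision problem hard. What we add is a way for a VASS to carry out ordinal computations on such sets, forwards and backwards, with errors in one direction only and with no auxiliary counter.

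Our upper bound is essentially the algorithm of [12] combined with a length bound of the kind proved in [3]. We give a short direct proof, because we need a bound that is uniform in the dimension and the number of states.

Some routine proofs are in the Appendix.

## 2 Preliminaries

**Vector Addition Systems.** A $d$-VASS $\mathcal V$ consists of a finite set $Q$ of states, a finite alphabet $\Sigma$, a finite set $\delta\subseteq Q\times\Sigma\times\mathbb Z^d\times Q$ of transitions, a set of accepting states, and an initial configuration. A *configuration* is a pair in $Q\times\mathbb N^d$. A transition $(p,a,e,q)$, with *effect* $e$, induces the steps $(p,v)\xrightarrow{a}(q,v+e)$ for which $v,v+e\in\mathbb N^d$. The language $L(\mathcal V)$ consists of the words that label a run from the initial configuration to an accepting state. All other words are *rejected*.

Vectors are ordered componentwise, and $\mathbf e_1$ is the first unit vector. We let $(p,v)\le(q,v')$ if $p=q$ and $v\le v'$. Steps are *monotone*: a step from $s$ can also be taken from any $s'\ge s$, with a result at least as large. For sets $S,T$ of vectors or configurations, $S\sqsubseteq T$ means that every element of $S$ is below some element of $T$.

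**Minsky Machines.** A Minsky machine has finitely many counters, initially zero, and finitely many locations, one of which is initial. Each location carries one command: `inc(c); goto l`, or `if c=0 goto l else dec(c); goto l'`, or `halt`. We may assume that there is one halting location and that the machine empties its counters before entering it.

**Fast-Growing Complexity.** We write
$$\langle b_1,\dots,b_d\rangle=\omega^{d-1}b_1+\dots+\omega b_{d-1}+b_d .$$
Every ordinal below $\omega^d$ has this form, and ordinals compare as their tuples do lexicographically. The *norm* $\|\beta\|$ of $\beta<\omega^\omega$ is its largest coefficient.

For $\alpha\le\omega^\omega$, the fast-growing functions are defined by
$$F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{\,n+1}(n),\qquad F_\lambda(n)=F_{\lambda(n)}(n).$$
Superscripts on functions denote iteration. For limit ordinals in Cantor normal form, $(\gamma+\omega^{i+1})(n)=\gamma+\omega^i(n+1)$ and $\omega^\omega(n)=\omega^{n+1}$.

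For $\alpha\ge3$, let $\mathscr F_{<\alpha}$ be the class of functions computable in time $F_\beta^{\,c}$ for some $\beta<\alpha$ and $c\in\mathbb N$. Each such function is eventually dominated by $F_\alpha$. The class $\mathscr F_{<3}$ consists of the elementary functions, and $\mathscr F_{<\omega}$ of the primitive recursive ones. The class $\mathbf F_\alpha$ contains the problems decidable in time $F_\alpha\circ p$ for some $p\in\mathscr F_{<\alpha}$. Hardness refers to many-one reductions in $\mathscr F_{<\alpha}$.

We use the following facts from [17], for $\alpha\in\{\omega,\omega^2,\omega^3,\dots\}\cup\{\omega^\omega\}$.

* **(F1)** $\mathbf F_\alpha$ is closed under complement and under reductions in $\mathscr F_{<\alpha}$. It contains every problem decidable in time $f\circ F_\alpha\circ p$ with $f,p\in\mathscr F_{<\alpha}$.
* **(F2)** The following problem is $\mathbf F_\alpha$-hard. Given a Minsky machine and $k\ge1$ in unary, does the machine halt with the sum of its counters never exceeding $F_\alpha(k)$?
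* **(F3)** No $\mathbf F_\alpha$-hard problem belongs to $\mathbf F_\beta$ for $3\le\beta<\alpha$.

**A Monotone Hierarchy.** The value $F_\beta(n)$ is not monotone in $\beta$. We therefore use a norm-based variant, in the style of Buchholz, Cichon and Weiermann [4]. For $0<\beta<\omega^\omega$ let
$$G_0(n)=n+1,\qquad G_\beta(n)=\max\{G_\gamma^{\,n+1}(n):\gamma<\beta,\ \|\gamma\|\le n\}.$$
The maximum is over a finite nonempty set. For $1\le j\le d$ and $b_1,\dots,b_j,n\in\mathbb N$, we will often consider the pair
$$\beta=\langle b_1,\dots,b_{j-1},b_j+1,0,\dots,0\rangle,\qquad \gamma=\langle b_1,\dots,b_j,n,\dots,n\rangle. \tag{1}$$
Note that $\gamma<\beta$. Every nonzero $\beta<\omega^d$ has this form for a unique $j$.

**Lemma 2.**

1. *$G_\beta(n)>n$, and $G_\beta(n)$ is nondecreasing in both $\beta$ and $n$.*
2. *For $\beta,\gamma$ as in (1), $\;G_\beta(n)\le G_\gamma^{\,n+1}(n)\le G_\beta(\max(n,b_1,\dots,b_j))$.*
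3. *If $\|\beta\|\le n$ then $G_\beta(n)=F_\beta(n)$. For $k\ge1$, $\;G_{\omega^{d-1}(k+1)}(k)=F_{\omega^d}(k)$.*

A *stack* is a finite nonincreasing sequence $\sigma=\sigma_1\cdots\sigma_m$ of ordinals below $\omega^\omega$. Its top is $\sigma_m$. We write $[\beta]^r$ for $r$ copies of $\beta$, and use juxtaposition for concatenation. Put
$$H_\sigma=G_{\sigma_1}\circ\dots\circ G_{\sigma_m},$$
which is the identity if $\sigma$ is empty.

We use two orders on stacks. First, $\sigma\preceq\tau$ means that $|\sigma|\le|\tau|$ and $\sigma_i\le\tau_i$ for all $i\le|\sigma|$. By Lemma 2(1),
$$\sigma\preceq\tau\ \text{ and }\ n\le n'\quad\Longrightarrow\quad H_\sigma(n)\le H_\tau(n'). \tag{2}$$

Second, $\sigma<_{\rm lex}\tau$ means that $\sigma$ is a proper prefix of $\tau$, or is smaller at the first position where they differ. Equivalently, the largest ordinal that occurs with different multiplicities in the two stacks occurs more often in $\tau$. This is the order of the ordinals $\omega^{\sigma_1}+\dots+\omega^{\sigma_m}$, so it is well founded.

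Let $\|\sigma\|$ be the least $n$ such that every entry of $\sigma$ has norm at most $n$ and occurs at most $n$ times.

**Lemma 3.** *If $\sigma<_{\rm lex}\tau$ and $\|\sigma\|\le n$, then $H_\sigma(n)\le H_\tau(n)$.*

## 3 Lower Bounds

We reduce the bounded halting problem of (F2) to non-universality. Section 3.1 introduces programs that operate on finite sets of vectors, and compiles them into VASS of the same dimension. Section 3.2 implements stacks of ordinals in such programs.

Section 3.3 uses a stack to compute $F_{\omega^d}(k)$, run the Minsky machine, and invert the computation. A program can check only upper bounds on its data, so it may overestimate them. We define a potential that never decreases, and we check at the end that it has not increased. This forces the machine to be simulated exactly.

### 3.1 Set Programs

**Definition 4.** A *set program* of dimension $d$ has finitely many *locations*, *registers* and *rules*, and *parameters* $z=(z_1,\dots,z_m)$ ranging over $\mathbb N$. There is an initial location, and a different final location with no outgoing rules. A rule has a source location, a target location, and a finite set of *clauses*
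$$\mathsf{forbid}(X,u),\qquad \mathsf{keep}(X,u),\qquad \mathsf{add}(X,u).$$
Here $X$ is a register, and $u(z)=u_0+z_1u_1+\dots+z_mu_m$ for vectors $u_i\in\mathbb N^d$ given in unary.

A *valuation* $\nu$ assigns a finite subset of $\mathbb N^d$ to each register. A rule $R$ is *enabled* at $\nu$ with $z\in\mathbb N^m$ if, for each of its clauses $\mathsf{forbid}(X,u)$, no $v\in\nu(X)$ satisfies $v\ge u(z)$. Applying it yields the valuation
$$R_z(\nu)(X)=\{v\in\nu(X): v\ge u(z)\text{ for some }\mathsf{keep}(X,u)\text{ in }R\}\ \cup\ \{u(z):\mathsf{add}(X,u)\text{ in }R\}.$$
A *computation* starts at the initial location with all registers empty. It repeatedly applies an enabled rule leaving the current location, with parameter values chosen afresh at each step. It is *successful* if it reaches the final location.

We order valuations by applying $\sqsubseteq$ to each register. The next observation follows directly from the definition.

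**Observation 5.** *If $\nu\sqsubseteq\mu$ and $R$ is enabled at $\mu$ with $z$, then $R$ is enabled at $\nu$ with $z$, and $R_z(\nu)\sqsubseteq R_z(\mu)$.*

Given a set program $\mathcal P$, we construct a $d$-VASS $\mathcal V_{\mathcal P}$. An input word announces a rule and then spells out its parameter values twice. The first copy is used to subtract $u(z)$, and the second to add it back.

* The letters are the rules of $\mathcal P$, the symbols $a_i$ and $\bar a_i$ for $1\le i\le m$, and $\#$. A *block* is a word $R\,x\,y\,\#$ with $R$ a rule, $x\in\{a_1,\dots,a_m\}^*$ and $y\in\{\bar a_1,\dots,\bar a_m\}^*$. A *script* is a sequence of blocks whose rules form a path from the initial to the final location.
* All states are accepting. The state $\mathit{heaven}$ has a loop with effect $0$ on every letter.
* The *control states* are the non-final locations and two states $R^1,R^2$ for each rule $R$. Suppose that $R$ leads from $\ell$ to $\ell'$.
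  * The state $\ell$ goes to $R^1$ on $R$.
  * The state $R^1$ loops on each $a_i$, and both $R^1$ and $R^2$ go to $R^2$ on each $\bar a_i$.
  * On $\#$, both go to $\ell'$, unless $\ell'$ is final, in which case they have no $\#$-transition.

  Every other combination of a control state and a letter leads to $\mathit{heaven}$. All these transitions have effect $0$.
* Every register is a state.
* For each rule $R$ with source $\ell$, there is a fresh state for each clause of $R$, and a fresh *comparison state* for each $j\le m$. Their transitions and effects are given in Table 2.
* The initial configuration is the initial location with all counters zero.

| State for | Entered on $R$ | Loop on $a_i$ | Loop on $\bar a_i$ | Left on $\#$ |
|---|---|---|---|---|
| $\mathsf{forbid}(X,u)$ | from $X$, $-u_0$ | $-u_i$ | $0$ | to $\mathit{heaven}$, $0$ |
| $\mathsf{keep}(X,u)$ | from $X$, $-u_0$ | $-u_i$ | $+u_i$ | to $X$, $+u_0$ |
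| $\mathsf{add}(X,u)$ | from $\ell$, $+u_0$ | $+u_i$ | $0$ | to $X$, $0$ |
| comparison $j$ | from $\ell$, $0$ | $+\mathbf e_1$ if $i=j$, else $0$ | $-\mathbf e_1$ if $i=j$, else $0$ | to $\mathit{heaven}$, $-\mathbf e_1$ |

*Table 2. The gadgets for a rule $R$ with source $\ell$.*

**Lemma 6.** *$\mathcal P$ has a successful computation if and only if $\mathcal V_{\mathcal P}$ is not universal. Moreover, if $w$ is rejected, then some successful computation uses only parameter values smaller than $|w|$.*

**Proof.** For a location $\ell$ and a valuation $\mu$, let $C(\ell,\mu)$ consist of the configurations $(X,v)$ with $v\in\mu(X)$, together with $(\ell,0)$ if $\ell$ is not final.

Consider the runs from $C(\ell,\mu)$ on a block whose rule $R$ leads from $\ell$ to $\ell'$. Let $z_i$ and $\bar z_i$ count the letters $a_i$ and $\bar a_i$ in the block. Since all vectors $u_i$ are nonnegative, the runs behave as follows.

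* The run through the control states ends in $(\ell',0)$, or blocks if $\ell'$ is final.
* A run from $(X,v)$ through $\mathsf{forbid}(X,u)$ survives exactly when $v\ge u(z)$. It ends in $\mathit{heaven}$.
* A run from $(X,v)$ through $\mathsf{keep}(X,u)$ survives exactly when $v\ge u(z)$. It ends in $(X,\,v-u(z)+u(\bar z))$.
* The run through $\mathsf{add}(X,u)$ ends in $(X,u(z))$.
* The run through comparison $j$ survives exactly when $\bar z_j<z_j$. It ends in $\mathit{heaven}$.

So $\mathit{heaven}$ is avoided exactly when $R$ is enabled at $\mu$ with $z$ and $\bar z\ge z$. In that case the set of configurations reached is $C(\ell',\mu')$ for a valuation $\mu'$ with
$$R_z(\mu)\sqsubseteq\mu',\qquad\text{and}\qquad \mu'=R_z(\mu)\ \text{ if }\bar z=z. \tag{3}$$

$\Rightarrow$: Write a successful computation as a script $w$, with $\bar z=z$ in every block. By (3), all runs on $w$ end in register states. These have no $\#$-transitions, so $w\#$ is rejected.

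$\Leftarrow$: Let $w$ be rejected. As all states accept, there is no run on $w$. In particular, no run on a prefix of $w$ reaches $\mathit{heaven}$. The run through the control states must therefore block, and it can do so only on the last letter of a script. Hence $w$ begins with a script.

Let $C(\ell_i,\mu_i)$ be the set reached after $i$ blocks of this script. Apply the rules of the script in $\mathcal P$, each with the values $z$ of its block. By induction, using (3) and Observation 5, each rule is enabled and the valuation $\nu_i$ after $i$ steps satisfies $\nu_i\sqsubseteq\mu_i$. This computation is successful, and its parameter values are smaller than $|w|$. ∎

A standard encoding brings the VASS into the form required by Theorem 1.

**Lemma 7.** *Let $\mathcal V$ be a $d$-VASS with unary-encoded effects and all states accepting. One can construct in polynomial time a $d$-VASS $\mathcal V'$ over two letters, with effects in $\{-1,0,1\}^d$, all states accepting and the same initial configuration, that is universal if and only if $\mathcal V$ is. If $\mathcal V'$ rejects a word, then $\mathcal V$ rejects one that is no longer.*

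### 3.2 Numbers and Stacks

Fix $d,k\ge1$. A *term* is an affine expression in the parameters with coefficients in $\mathbb N$.

**Numbers.** The *value* of a number register $Z$ is the largest first coordinate of its vectors, or $0$ if it is empty. For terms $t,t_1,\dots,t_j$ we use three instructions.

* The test $Z\le t$ is the clause $\mathsf{forbid}(Z,(t+1)\mathbf e_1)$.
* The assignment $Z:=t$ is the clause $\mathsf{add}(Z,t\,\mathbf e_1)$.
* The assignment $Z:=\max(t_1,\dots,t_j)$ consists of the clauses $\mathsf{add}(Z,t_i\mathbf e_1)$ for $i\le j$.

A rule that assigns to $Z$ has no $\mathsf{keep}$ clause for $Z$. Every other rule implicitly contains $\mathsf{keep}(Z,0)$, and so leaves $Z$ unchanged.

**Stacks.** We store one stack in registers $X_0,\dots,X_{k+1}$. A vector $(b_2,\dots,b_d,h)$ in $X_{b_1}$ is read as the *token* $(\beta,h)$, with *ordinal* $\beta=\langle b_1,\dots,b_d\rangle$ and *height* $h$. The leading coefficient is kept in the name of the register, which leaves one coordinate for the height.

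Every finite set $S$ of tokens represents a stack $\operatorname{st}(S)$. Its length is the largest height in $S$, or $0$ if $S$ is empty. Its entries are
$$\operatorname{st}(S)_i=\max\{\beta:(\beta,h)\in S,\ h\ge i\}.$$
This sequence is nonincreasing for every $S$, so there are no malformed encodings to exclude.

An *ordinal term* is an expression $\theta=\langle c,t_2,\dots,t_d\rangle$, where $c\le k+1$ is a constant and the $t_i$ are terms. For a term $t$, one clause adds the token $(\theta,t)$, and $k+2$ clauses forbid all tokens of height at least $t$.

Clauses can also express lexicographic comparisons. A token has ordinal greater than $\theta$ and height at least $t$ if and only if

* it lies in some $X_{c'}$ with $c'>c$, and its vector is at least $(0,\dots,0,t)$; or
* it lies in $X_c$, and its vector is at least $(t_2,\dots,t_{j-1},t_j+1,0,\dots,0,t)$ for some $2\le j\le d$.

For "only if", consider the first coefficient in which the ordinal differs from $\theta$. For "if", note that a componentwise larger tuple is also lexicographically larger. Thus at most $k+d$ clauses suffice to keep, or to forbid, exactly these tokens.

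All stack operations will be instances of one instruction. Let $h$ be a parameter and let $r,s$ be terms. Let $\theta,\eta,\zeta$ be ordinal terms such that $\eta,\zeta\le\theta$ for all parameter values. The instruction
$$\mathsf{replace}_\theta\big([\eta]^r\to[\zeta]^s\big)$$
consists of the following clauses.

* **(R1)** Forbid the tokens of height greater than $h+r$.
* **(R2)** Forbid the tokens with ordinal greater than $\eta$ and height greater than $h$.
* **(R3)** Keep the tokens with ordinal greater than $\theta$.
* **(R4)** Add the tokens $(\theta,h)$ and $(\zeta,h+s)$.

The parameter $h$ guesses the length of the part of the stack that should stay unchanged. A rule without a $\mathsf{replace}$ instruction implicitly keeps all tokens.

**Lemma 8.** *Fix the parameter values. Let $S$ be a finite set of tokens, and let $S'$ be obtained from $S$ by (R3) and (R4).*

1. *If $S$ passes (R1) and (R2), then there is a stack $\tau$ with $\operatorname{st}(S)\preceq\tau[\eta]^r$ and $\operatorname{st}(S')=\tau[\zeta]^s$.*
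2. *Suppose that $\operatorname{st}(S)=\pi[\eta]^r$, where $|\pi|=h$ and all entries of $\pi$ are at least $\theta$. Then $S$ passes (R1) and (R2), and $\operatorname{st}(S')=\pi[\zeta]^s$.*

**Proof.** Let $\sigma=\operatorname{st}(S)$. Define $\tau$, of length $h$, by $\tau_i=\max(\sigma_i,\theta)$ if $i\le|\sigma|$ and $\tau_i=\theta$ otherwise. Since $\eta,\zeta\le\theta$, both $\tau[\eta]^r$ and $\tau[\zeta]^s$ are stacks.

(1) By (R1), $|\sigma|\le h+r$. By (R2), $\sigma_i\le\eta$ for $h<i\le|\sigma|$. Hence $\sigma\preceq\tau[\eta]^r$.

A token kept by (R3) has ordinal greater than $\theta\ge\eta$, so its height is at most $h$ by (R2). Therefore $\operatorname{st}(S')$ has length $h+s$, and its entries after position $h$ equal $\zeta$. For $i\le h$, the tokens of $S'$ of height at least $i$ are the two added tokens and those tokens of $S$ that have height at least $i$ and ordinal greater than $\theta$. Their largest ordinal is $\tau_i$.

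(2) Every token of $S$ has height at most $|\sigma|=h+r$. A token of height $i>h$ has ordinal at most $\sigma_i=\eta$. So both tests are passed. Moreover $\tau=\pi$, and the proof of (1) gives the claim. ∎

Thus a correct guess performs the intended operation exactly. Any other guess that passes the tests amounts to first enlarging the stack and then performing the operation.

### 3.3 The Reduction

Let $\mathcal M$ be a Minsky machine. Put
$$\beta_*=\langle k+1,0,\dots,0\rangle,\qquad B=F_{\omega^d}(k).$$
By Lemma 2(3), $B=G_{\beta_*}(k)$.

The program $\mathcal P(\mathcal M,d,k)$ has the stack registers, a number register $Y$ for the budget, and a number register $c$ for each counter $c$ of $\mathcal M$. Its parameters are $h,n,x,b_2,\dots,b_d$. Its locations are those of $\mathcal M$ together with $\mathit{init}$ (initial), $\mathit{up}$, $\mathit{down}$ and $\mathit{fin}$ (final). There is one *expand* rule and one *contract* rule for each $1\le j\le d$ and each constant $0\le b_1\le k$. In these rules, $\beta$ and $\gamma$ are the ordinal terms given by (1).

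The first group of rules computes the budget.

* *start*, from $\mathit{init}$ to $\mathit{up}$: add the token $(\beta_*,1)$; $\ Y:=k$.
* *pop*, a loop at $\mathit{up}$: $\ Y\le n$; $\ \mathsf{replace}_0([0]^1\to[0]^0)$; $\ Y:=n+1$.
* *expand*, a loop at $\mathit{up}$: $\ Y\le n$; $\ \mathsf{replace}_\beta([\beta]^1\to[\gamma]^{n+1})$; $\ Y:=n$.
* *launch*, from $\mathit{up}$ to the initial location of $\mathcal M$: forbid the tokens of height at least $1$.

The second group simulates $\mathcal M$. Its rules follow the control flow of $\mathcal M$.

* An increment of $c$: $\ c\le x$; $\ Y\le n+1$; $\ c:=x+1$; $\ Y:=n$.
* The decrementing branch of a test on $c$: $\ c\le x+1$; $\ Y\le n$; $\ c:=x$; $\ Y:=n+1$.
* The zero branch of a test on $c$: $\ c\le0$.
* *return*, from the halting location to $\mathit{down}$: $\ c\le 0$ for every counter $c$.

The third group inverts the first.

* *unpop*, a loop at $\mathit{down}$: $\ Y\le n+1$; $\ \mathsf{replace}_0([0]^0\to[0]^1)$; $\ Y:=n$.
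* *contract*, a loop at $\mathit{down}$: $\ Y\le n$; $\ \mathsf{replace}_\beta([\gamma]^{n+1}\to[\beta]^1)$; $\ Y:=\max(n,b_1,\dots,b_j)$.
* *finish*, from $\mathit{down}$ to $\mathit{fin}$: $\ Y\le k$; forbid the tokens of height at least $2$.

All tests refer to the valuation before the rule is applied. The program has dimension $d$ and can be constructed in time polynomial in $|\mathcal M|+d+k$. Since $b_1\le k$, every token that it creates has ordinal at most $\beta_*$.

**Lemma 9.** *$\mathcal P(\mathcal M,d,k)$ has a successful computation if and only if $\mathcal M$ halts with the sum of its counters never exceeding $B$.*

**Proof.** We identify number registers with their values, and write $\sigma$ for the current stack.

$\Rightarrow$: Consider a successful computation, and define the potential
$$\Phi=H_\sigma(Y)+\sum_c c .$$
After *start*, $\Phi=G_{\beta_*}(k)=B$. We claim that no later rule decreases $\Phi$.

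The four rules that use $\mathsf{replace}$ leave the counters $c$ unchanged. For each of them, take $\tau$ from Lemma 8(1). In the lines below, the first inequality follows from that lemma, the test on $Y$, and (2). The last expression is the value of $H_\sigma(Y)$ after the rule.
$$
\begin{aligned}
\textit{pop:}\quad & H_\sigma(Y)\le H_\tau(G_0(n))=H_\tau(n+1),\\
\textit{unpop:}\quad & H_\sigma(Y)\le H_\tau(n+1)=H_\tau(G_0(n)),\\
\textit{expand:}\quad & H_\sigma(Y)\le H_\tau(G_\beta(n))\le H_\tau(G_\gamma^{\,n+1}(n)),\\
\textit{contract:}\quad & H_\sigma(Y)\le H_\tau(G_\gamma^{\,n+1}(n))\le H_\tau\big(G_\beta(\max(n,b_1,\dots,b_j))\big).
\end{aligned}
$$
The second inequalities in the last two lines follow from Lemma 2(2).

Between *launch* and *return* the stack is empty, so $\Phi=Y+\sum_c c$. An increment or decrement of $c$ requires $c+Y\le x+n+1$ and results in $c+Y=x+n+1$. So it does not decrease $\Phi$, and it preserves $\Phi$ only if both of its tests hold with equality. The remaining rules change no register. This proves the claim.

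When *finish* is applied, all counters $c$ are zero, $Y\le k$, and $\sigma\preceq[\beta_*]$. Hence $\Phi\le G_{\beta_*}(k)=B$ at that point. It follows that $\Phi=B$ at all times after *start*.

Consequently, the tests of every increment and decrement hold with equality. Each increment adds exactly one to $c$. Each decrement is applied with $c=x+1>0$ and subtracts exactly one. Each zero branch is taken with $c=0$. So the middle part of the computation is the run of $\mathcal M$. This run halts, and $\sum_c c\le\Phi=B$ along it.

$\Leftarrow$: After *start*, we apply *pop* and *expand* so as to maintain the following invariant:

> $H_\sigma(Y)=B$, $\ Y\ge k$, and every entry of $\sigma$ is $\beta_*$ or has norm at most $Y$.

While the stack is nonempty, write $\sigma=\pi[\beta]$ and choose $h=|\pi|$ and $n=Y$. All entries of $\pi$ are at least $\beta$, so Lemma 8(2) applies in both of the following cases.

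* If $\beta=0$, then *pop* leads from $(\sigma,Y)=(\pi[0],n)$ to $(\pi,n+1)$. This preserves the invariant.
* Otherwise, write $\beta$ as in (1). Then $b_1\le k$, and the invariant gives $b_1,\dots,b_j\le n$. (For $\beta=\beta_*$ we have $j=1$ and $b_1=k\le n$.) The corresponding *expand* rule leads from $(\pi[\beta],n)$ to $(\pi[\gamma]^{n+1},n)$. We have $\|\gamma\|\le n$, and $G_\beta(n)=G_\gamma^{\,n+1}(n)$ by Lemma 2(2). So the invariant is preserved.

Each step decreases the stack in the order $<_{\rm lex}$. We therefore reach the empty stack, and then $Y=B$.

Now apply *launch* and simulate $\mathcal M$, choosing the parameters so that all tests hold with equality. This keeps $Y=B-\sum_c c$. Since the sum of the counters never exceeds $B$, we have $Y\ge1$ before each increment, so the choice is always possible. When $\mathcal M$ halts its counters are zero, and *return* leads to $\mathit{down}$ with the empty stack and $Y=B$.

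Finally, undo the steps of the first phase in reverse order, with the same parameter values. By Lemma 8(2), *unpop* leads from $(\pi,n+1)$ to $(\pi[0],n)$. Likewise, *contract* leads from $(\pi[\gamma]^{n+1},n)$ to $(\pi[\beta],n)$, because $b_1,\dots,b_j\le n$. The sets of tokens may differ from those of the first phase, but Lemma 8(2) depends only on the stack they represent. We arrive at $([\beta_*],k)$, where *finish* is enabled. ∎

**Theorem 10.** *Universality is $\mathbf F_{\omega^d}$-hard for $d$-VASS and $\mathbf F_{\omega^\omega}$-hard for VASS of arbitrary dimension, under the restrictions listed in Theorem 1.*

**Proof.** Given $\mathcal M$, $d$ and $k$, Lemmas 6, 7 and 9 produce in polynomial time a $d$-VASS of the required form. It is non-universal exactly when $\mathcal M$ halts within the bound $F_{\omega^d}(k)$. For fixed $d$, the claim follows from (F2) and closure under complement. For arbitrary dimension, take $d=k+1$ and use $F_{\omega^\omega}(k)=F_{\omega^{k+1}}(k)$. ∎

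**Corollary 11.** *For all $d,k\ge1$ there is a non-universal $d$-VASS over two letters, of size polynomial in $d+k$, that accepts every word of length less than $F_{\omega^d}(k)$.*

**Proof.** Let $\mathcal M$ halt immediately. In every successful computation, $Y$ takes the value $B>k$. Each value assigned to $Y$ is at most $k$, or exceeds some parameter value by at most one. So some parameter value is at least $B-1$. By Lemmas 6 and 7, every rejected word has length at least $B$. ∎

## 4 Upper Bounds

We bound the length of a shortest rejected word by following the sets of configurations reached by its prefixes. With a view to Section 5, we allow counter values in $\mathbb N_\infty=\mathbb N\cup\{\infty\}$.

A *macrostate* is a finite subset of $Q\times\mathbb N_\infty^d$. It is *$t$-bounded* if all its finite counter values are smaller than $t$. A sequence $S_0,\dots,S_L$ of macrostates is *bad* if there are no $i<j$ with $S_i\sqsubseteq S_j$. Define the elementary functions
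$$K(t)=t\,(t+2)^t,\qquad E(t)=2^{K(t)}\,(K(t)+1)!\,.$$

**Lemma 12.** *Let $g$ be nondecreasing with $g(t)\ge t$, let $\rho<\omega^d$, and let $t_0\ge\max(d,|Q|,\|\rho\|+1)$. Suppose that $E(g(t))\le F_\rho(t)$ for all $t\ge t_0$. If $S_0,\dots,S_L$ is bad and each $S_j$ is $g^j(t_0)$-bounded, then $L<F_{\omega^d}(E(t_0))$.*

**Proof.** Put $t_j=g^j(t_0)$. As in [3, 9], we keep track of where the remaining elements of the sequence can lie, and show that an ordinal measure of this information decreases.

*Regions.* A *cell* is a set $\{q\}\times C_1\times\dots\times C_d$ in which each $C_i$ is either $\mathbb N$ (a *free* coordinate) or a singleton in $\mathbb N_\infty$ (a *fixed* coordinate). Its *dimension* is the number of free coordinates. A *region* is a finite set of cells. It *covers* the macrostates contained in the union of its cells.

We construct finite sets $\mathcal U_0,\dots,\mathcal U_{L+1}$ of regions such that every $S_l$ with $l\ge j$ is covered by a region in $\mathcal U_j$. The set $\mathcal U_0$ has a single region, consisting of all cells in which each $C_i$ is $\mathbb N$ or $\{\infty\}$.

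Given $\mathcal U_j$ with $j\le L$, choose $U\in\mathcal U_j$ that covers $S_j$. For each $s=(q,v)\in S_j$, choose a cell $C\in U$ containing $s$. Obtain $U_s$ from $U$ by replacing $C$ with all cells that arise from $C$ by fixing one free coordinate $i$ to a value smaller than $v_i$. These cells contain every element of $C$ that is not above $s$. Let
$$\mathcal U_{j+1}=(\mathcal U_j\setminus\{U\})\cup\{U_s:s\in S_j\}.$$
Suppose that $l>j$ and $U$ covers $S_l$. Since $S_j\not\sqsubseteq S_l$, there is $s\in S_j$ such that no element of $S_l$ is above $s$. Then $U_s$ covers $S_l$, so $\mathcal U_{j+1}$ has the required property.

*The measure.* Let $m_e(U)$ be the number of cells of dimension $e$ in $U$, and put
$$o(U)=\rho+1+\langle m_d(U),\dots,m_1(U)\rangle .$$
Then $\rho<o(U)<\omega^d$. Let $\sigma^j$ be the stack to which each $U\in\mathcal U_j$ contributes $(m_0(U)+1)!$ copies of $o(U)$.

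Consider the step from $\mathcal U_j$ to $\mathcal U_{j+1}$. If the cell chosen for $s$ has positive dimension, then $o(U_s)<o(U)$. Otherwise that cell is $\{s\}$, so $o(U_s)=o(U)$ and $m_0(U_s)=m_0(U)-1$. There are at most $m_0(U)$ elements $s$ of the second kind. Together they contribute at most $m_0(U)\cdot m_0(U)!<(m_0(U)+1)!$ copies of $o(U)$.

So the multiplicity of $o(U)$ decreases, and that of every larger ordinal is unchanged. As $o(U)>\rho$, this remains true after one copy of $\rho$ is appended:
$$\sigma^{j+1}[\rho]<_{\rm lex}\sigma^j. \tag{4}$$

*Norms.* All finite fixed coordinates occurring in $\mathcal U_{j+1}$ are smaller than $t_j$. There are at most $|Q|(t_j+2)^d\le K(t_j)$ such cells, and hence at most $2^{K(t_j)}$ regions. Each $o(U)$ has norm at most $\|\rho\|+1+K(t_j)\le E(t_j)$, and each multiplicity is at most $E(t_j)$. The same count, with $t_0$, applies to $\mathcal U_0$. Thus
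$$\|\sigma^{j+1}[\rho]\|\le E(t_j),\qquad \|\sigma^0\|\le E(t_0). \tag{5}$$

*The length.* Let $n_0=E(t_0)$ and $n_{j+1}=G_\rho(n_j)$. We show by induction that $n_j\ge E(t_j)$. If this holds for $j$, then $n_j\ge t_j>\|\rho\|$, so Lemma 2(3) gives
$$n_{j+1}=F_\rho(n_j)\ge E(g(n_j))\ge E(t_{j+1}).$$
By (4), (5) and Lemma 3,
$$H_{\sigma^{j+1}}(n_{j+1})=H_{\sigma^{j+1}[\rho]}(n_j)\le H_{\sigma^j}(n_j).$$
The numbers $n_j$ increase strictly, and $\sigma^0<_{\rm lex}[\omega^d]$. Applying Lemma 3 once more, we obtain
$$L<n_{L+1}\le H_{\sigma^{L+1}}(n_{L+1})\le H_{\sigma^0}(n_0)\le G_{\omega^d}(n_0)=F_{\omega^d}(n_0).$$
∎

**Theorem 13.** *With numbers encoded in binary, universality is in $\mathbf F_{\omega^d}$ for $d$-VASS, and in $\mathbf F_{\omega^\omega}$ for VASS of arbitrary dimension.*

**Proof.** Let $S_w$ be the set of configurations reachable by reading $w$. Call $w$ *irredundant* if the macrostates of its prefixes, in order of length, form a bad sequence.

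A shortest rejected word is irredundant. Indeed, suppose that it is $xyz$ with $y$ nonempty and $S_x\sqsubseteq S_{xy}$. By monotonicity, $S_{xz}\sqsubseteq S_{xyz}$, so the shorter word $xz$ is rejected too.

The algorithm explores the prefix-closed tree of irredundant words. It reports non-universality if it finds $w$ such that $S_w$ contains no accepting state.

To bound the depth of the tree, take $g(t)=2t$ and $\rho=3$. As $E(2t)$ is elementary, there is an absolute constant $c\ge4$ such that $E(2t)\le F_3(t)$ for all $t\ge c$. Choose $t_0$, at most exponential in the input size, that exceeds $c$, $d$, $|Q|$, the input size, and the absolute values of all numbers in the input. Then $S_w$ is $g^{|w|}(t_0)$-bounded. By Lemma 12, the depth is less than
$$\Lambda=F_{\omega^d}(E(t_0)).$$
The running time is elementary in $\Lambda$, so (F1) gives the claim for fixed $d$.

For arbitrary $d$, put $n=E(t_0)\ge d$. By Lemma 2,
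$$\Lambda=G_{\omega^d}(n)\le G_{\omega^{n+1}}(n)=F_{\omega^\omega}(n),$$
and (F1) applies again. ∎

Theorems 10 and 13 together prove Theorem 1.

## 5 Other Models and Problems

The upper bound uses little more than monotonicity, so it extends to two richer models.

A VASS *with silent transitions* may also have transitions labelled by the empty word. In an *affine* $d$-VASS, a transition carries vectors $u,e\in\mathbb N^d$ and a matrix $A\in\mathbb N^{d\times d}$. It is enabled at $v$ if $v\ge u$, and it leads to $A(v-u)+e$. This includes resets and transfers. Labelled Petri nets with $d$ places are the case of a single state and identity matrices.

**Theorem 14.** *For VASS with silent transitions, and for affine VASS without silent transitions, universality is $\mathbf F_{\omega^d}$-complete in each dimension $d\ge1$, and $\mathbf F_{\omega^\omega}$-complete in arbitrary dimension.*

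We end with the trace problems whose decidability was shown in [12]. The *traces* of a system form its language when all states are accepting.

**Theorem 15.** *Given an NFA $\mathcal A$ and a $d$-VASS $\mathcal V$, deciding $L(\mathcal A)\subseteq L(\mathcal V)$ and deciding $L(\mathcal A)=L(\mathcal V)$ are both $\mathbf F_{\omega^d}$-complete. Trace inclusion of a finite-state system in a labelled Petri net, and trace equivalence between the two, are $\mathbf F_{\omega^\omega}$-complete.*

**Proof.** For hardness, let $\mathcal A$ have a single, accepting state with a loop on every letter, and apply Theorem 10. A VASS becomes a Petri net with the same traces when each state is given its own place.

For membership, construct in exponential time a DFA $\mathcal D$ for the complement of $L(\mathcal A)$. The inclusion $L(\mathcal A)\subseteq L(\mathcal V)$ holds exactly when $L(\mathcal D)\cup L(\mathcal V)$ is universal. This union is the language of a VASS of the same dimension, or of an affine VASS if $\mathcal V$ is a Petri net. So Theorem 13 or 14 applies.

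The converse inclusion holds exactly when the product of $\mathcal V$ and $\mathcal D$ has an empty language. This is a coverability question, and it is decidable in elementary time [16]. ∎

## A Proofs of Section 2

**Proof of Lemma 2.** (1) We use induction on $\beta$. The case $\beta=0$ is clear. For $\gamma<\beta$, the induction hypothesis gives
$$n<G_\gamma^{\,n+1}(n)\le G_\gamma^{\,n+2}(n+1).$$
The set of ordinals $\gamma$ in the definition of $G_\beta(n)$ grows with both $n$ and $\beta$. Together with $G_\beta(n)\ge n+1=G_0(n)$, this proves the claims.

(2) Let $\xi<\beta$ with $\|\xi\|\le n$. The first $j$ coefficients of $\xi$ form a tuple that is lexicographically at most $(b_1,\dots,b_j)$, and its other coefficients are at most $n$. Hence $\xi\le\gamma$, and part (1) gives $G_\xi^{\,n+1}(n)\le G_\gamma^{\,n+1}(n)$. Taking the maximum over $\xi$ proves the first inequality.

For the second, let $n'=\max(n,b_1,\dots,b_j)$. As $\gamma<\beta$ and $\|\gamma\|\le n'$, we have
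$$G_\beta(n')\ge G_\gamma^{\,n'+1}(n')\ge G_\gamma^{\,n+1}(n).$$

(3) We use induction on $\beta$, for all $n\ge\|\beta\|$ at once. The case $\beta=0$ is clear. Otherwise, choose $d$ with $\beta<\omega^d$ and take $\gamma$ from equation (1). Then $\|\gamma\|\le n$.

If $j=d$, then $\beta=\gamma+1$. If $j<d$, then $\beta(n)=\langle b_1,\dots,b_j,n+1,0,\dots,0\rangle$, and $d-j$ such steps lead from $\beta$ to $\gamma+1$. In both cases $F_\beta(n)=F_\gamma^{\,n+1}(n)$. All arguments in this iteration are at least $n$, so by induction it equals $G_\gamma^{\,n+1}(n)$. By part (2), this is $G_\beta(n)$.

Finally, the same ordinals of norm at most $k$ lie below $\omega^{d-1}(k+1)$ as below $\omega^d$. Since $\|\omega^d\|=1\le k$, we get $G_{\omega^{d-1}(k+1)}(k)=G_{\omega^d}(k)=F_{\omega^d}(k)$. ∎

**Proof of Lemma 3.** We first show that $H_\sigma(n)\le G_\beta(n)$ whenever $\|\sigma\|\le n$ and all entries of $\sigma$ are smaller than $\beta$. The proof is by induction on $|\sigma|$, and the empty stack is clear. Otherwise write $\sigma=[\gamma]^c\sigma'$, where $1\le c\le n$ and all entries of $\sigma'$ are smaller than $\gamma$. Then
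$$H_\sigma(n)=G_\gamma^{\,c}(H_{\sigma'}(n))\le G_\gamma^{\,c+1}(n)\le G_\gamma^{\,n+1}(n)\le G_\beta(n).$$

Now let $\sigma<_{\rm lex}\tau$ and $\|\sigma\|\le n$. Write $\sigma=\pi\sigma'$ and $\tau=\pi[\beta]\tau'$, where $\pi$ is the longest common prefix. All entries of $\sigma'$ are smaller than $\beta$. Hence $H_\sigma(n)\le H_\pi(G_\beta(n))\le H_\tau(n)$. ∎

## B Proofs of Section 3

**Proof of Lemma 7.** Let $s\ge1$ be least with $2^s\ge|\Sigma|$, and fix a surjection $f:\{0,1\}^s\to\Sigma$. Let $t$ be the maximum of $s$ and the absolute values of all entries of effects. A binary word of length $t$ is decoded by applying $f$ to its first $s$ letters.

For each transition $(p,a,e,q)$ and each $x\in f^{-1}(a)$, give $\mathcal V'$ a fresh path of length $t$ from $p$ to $q$. The path reads $x$ and then any $t-s$ letters. Its $i$-th step changes counter $j$ by the sign of $e_j$ if $i\le|e_j|$, and by $0$ otherwise. Each counter moves in only one direction along the path, so the path can be executed exactly when the transition can.

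Thus a word whose length is a multiple of $t$ is accepted by $\mathcal V'$ if and only if its decoding is accepted by $\mathcal V$. Every word over $\Sigma$ is such a decoding, so $\mathcal V$ is universal if $\mathcal V'$ is.

Conversely, suppose that $\mathcal V'$ rejects $w$. All states accept, so every extension of $w$ is rejected as well. Padding $w$ to the next multiple of $t$ and decoding it gives a word of length $\lceil|w|/t\rceil\le|w|$ that $\mathcal V$ rejects. ∎

## C Proofs of Section 5

**Proof of Theorem 14.** Both models include VASS, so hardness follows from Theorem 10.

*Affine VASS.* Steps are monotone. If $t$ exceeds $d$ and all numbers in the input, then the successors of a $t$-bounded macrostate are $(t^3+t)$-bounded. The proof of Theorem 13 therefore applies with $g(t)=t^3+t$ and a larger constant $c$.

*Silent transitions.* For a macrostate $S$, let ${\downarrow}S$ be the set of configurations in $Q\times\mathbb N^d$ that lie below an element of $S$. Given a VASS and $s\in Q\times\mathbb N_\infty^d$, the Karp–Miller algorithm [13] computes a macrostate $T$ such that ${\downarrow}T$ is the downward closure of the set of configurations reachable from ${\downarrow}\{s\}$. Its running time is primitive recursive for each fixed $d$, and is bounded by a function in $\mathscr F_{<\omega+1}$ for arbitrary $d$ [9].

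We run this algorithm on the silent transitions only. Define $S_\varepsilon$ by applying it to the initial configuration. Define $S_{wa}$ by applying it to every $a$-successor of an element of $S_w$, where $\infty+z=\infty$, and taking the union of the results. By monotonicity, ${\downarrow}S_w$ is the downward closure of the set of configurations reachable by reading $w$.

So $w$ is accepted exactly when $S_w$ contains an accepting state. If $S_x\sqsubseteq S_{xy}$ and $xz$ is accepted, then so is $xyz$. Hence the algorithm of Theorem 13 remains correct with these macrostates.

If $t$ exceeds the size of the input written in unary, then $S_\varepsilon$ and the successors of any $t$-bounded macrostate are $g(t)$-bounded, for a nondecreasing function $g$ with $g(t)\ge t$. We choose $\rho$ as follows.

* For fixed $d$, the function $g$ can be taken primitive recursive. Then $E\circ g$ is eventually dominated by $F_\rho$ for some finite $\rho$ that depends only on $d$.
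* For arbitrary $d$, we can take $g\in\mathscr F_{<\omega+1}$ and $\rho=\omega+1$. By adding an unused counter we may assume $d\ge2$, so that $\rho<\omega^d$.

Let $\alpha=\omega^d$ in the first case and $\alpha=\omega^\omega$ in the second. Lemma 12 applies with a value $t_0$ that is bounded by an $\mathscr F_{<\alpha}$-function of the input size. It bounds the depth of the tree by $\Lambda=F_\alpha(E(t_0))$. All finite counter values in the tree are smaller than $g^\Lambda(t_0)\le F_{\rho+1}(\Lambda)$. The running time is therefore bounded by an $\mathscr F_{<\alpha}$-function of $\Lambda$, and (F1) completes the proof. ∎
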